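# Bose-Fermi mixtures of dipolar filaments in any odd number of wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermionic polar molecules in a stack of wells bind into filaments, which are fermions or bosons according to their length. In three wells, an ideal filament gas is known to pass from a Fermi sea of trimers to a mixture with bosonic dimers. We obtain the zero-temperature threshold of this gas for every odd number $M$ of wells and every dipole strength $U_0$, allowing all $2^M-1$ species with their exact binding energies. The critical Fermi energy is a minimum over partitions of the stack. For strong dipoles we also determine the form of the mixture at all $M$ and all fillings. Short stacks yield an $M$-component Bose gas of chains with one vacancy, whereas in long stacks quantum recoil leaves only three bosonic species. The change occurs at $M$ of order $\sqrt{U_0}$.

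---

Polar molecules interact through a strong, long-range dipole-dipole interaction (DDI), which couples samples even when no particle can pass between them [1]. Fermionic molecules have now been cooled to degeneracy [2] and prepared in selected layers of an optical lattice [3]. In such a stack the DDI can bind molecules from different wells into filaments. For bosonic molecules the longest filaments are predicted to condense [4].

For fermionic molecules and an odd number of wells, the longest filament is a fermion, and its binding competes with its Fermi energy. Klawunn, Duhme and Santos [5] studied this competition in three wells, for an ideal filament gas with variational binding energies. Above a critical filling, they found trimers coexisting with three bosonic dimers. They left larger stacks open. Later work addressed pairing in fermionic multilayers [6], interacting bosonic chains [7], few-body complexes [8], and a few chains in the harmonic approximation [9]. To our knowledge, neither the threshold nor the mixture has been determined beyond three wells.

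In this Letter we treat the ideal filament gas for arbitrary odd $M$. The number of species grows exponentially with $M$, and their binding energies have no closed form. We overcome this by proving an exact inequality: dipolar bonds always reinforce one another. It yields the threshold at every coupling and shows that the three dimers of Ref. [5] have two different generalizations.

We consider sites $\Lambda=\{1,\dots,M\}$, with $M\ge3$ odd, spacing $\Delta$ and no hopping. Each site holds $N$ molecules of mass $m$ and dipole $d$, moving in $D=1$ or $2$ dimensions in a shallow trap of frequency $\omega$. Lengths are in units of $\Delta$, energies are in units of $\hbar^2/m\Delta^2$, and $U_0=md^2/\hbar^2\Delta$. Molecules $l$ sites apart interact through either

$$V_l(x)=-\frac{U_0\,l^2}{(x^2+l^2)^{5/2}}\qquad\text{or}\qquad V_l(x)=\frac{U_0\,(x^2-2l^2)}{(x^2+l^2)^{5/2}} .$$

The first is the even part of the DDI in the tubes of Ref. [5] ($D=1$), which is the part felt by the straight filaments used there. The second describes dipoles along the stack axis ($D=1,2$). In both cases

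$$V_l(x)=-\int d^Dq\;w_l(q)\cos(q\cdot x),\qquad w_1\ge w_2\ge\dots\ge0. \tag{1}$$

Respectively, $w_l=U_0q^2K_2(l|q|)/3\pi$ and $w_l=U_0|q|e^{-l|q|}/2\pi$, the latter being integrated over $q_y$ for tubes. The wells have depth $v_l=v/l^3$ and curvature $\kappa/l^5$, with $(v,\kappa)=(U_0,5U_0)$ or $(2U_0,12U_0)$.

Let $\beta_l$ be the dimer binding energy in $V_l$, and $\delta$ that in $V_1-V_2$. All are positive. In 1D these potentials have negative integral, and in 2D a nonzero potential with zero integral and this decay binds at every coupling [10]. By Eq. (1), each potential lies below its harmonic approximation. Hence

$$\sum_{l\ge1}(v_l-\beta_l)\le\epsilon\equiv D\,\zeta(5/2)\sqrt{\kappa/2},\qquad \delta\ge\tfrac78v-\epsilon . \tag{2}$$

We first study single filaments. Take at most one molecule per site, and give each pair an arbitrary integrable weight $w_{ij}(q)\ge0$ in Eq. (1). We call a coupled pair a bond. Let $-\mathcal B(w)$ be the bottom of the spectrum without the trap. Then, for all $w,u,u'\ge0$,

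$$\mathcal B(w+u'+u)-\mathcal B(w+u')\ \ge\ \mathcal B(w+u)-\mathcal B(w). \tag{3}$$

In words, the gain from switching on the bonds $u$ grows with the bonds already present.

The proof uses Ginibre's duplication method [11], which has also been applied to sine-Gordon fields and Schrödinger operators [12]. For bounded potentials the Feynman-Kac formula [13] gives $\mathcal B(w)=\lim_{\tau\to\infty}\tau^{-1}\ln\mathbb E\,e^{X_w}$, where

$$X_w=\sum_{i<j}\int_0^\tau\!dt\int d^Dq\;w_{ij}(q)\cos\{q\cdot[x_i(t)-x_j(t)]\}$$

and the $x_j(t)$ are independent Brownian paths starting at the origin. Put $w^*=w+su+s'u'$ with $s,s'\ge0$, and mark an independent copy of the paths by a tilde. The derivative $\partial_s\partial_{s'}\ln\mathbb E\,e^{X_{w^*}}$ is a positive multiple of

$$\mathbb E\big[(X_u-\tilde X_u)(X_{u'}-\tilde X_{u'})\,e^{X_{w^*}+\tilde X_{w^*}}\big].$$

The paths $\xi=(x+\tilde x)/2$ and $\eta=(x-\tilde x)/2$ are independent and identically distributed. For any linear functional $\ell$,

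$$\cos\ell(x)+\cos\ell(\tilde x)=2\cos\ell(\xi)\cos\ell(\eta),\qquad \cos\ell(\tilde x)-\cos\ell(x)=2\sin\ell(\xi)\sin\ell(\eta).$$

Expanding the exponential therefore gives a positive superposition of terms $\mathbb E[\Phi(\xi)\Phi(\eta)]=(\mathbb E\Phi)^2\ge0$. Integrating over $s,s'\in[0,1]$ and letting $\tau\to\infty$ proves Eq. (3).

A filament is specified by its set $S\subseteq\Lambda$ of occupied sites, and $B(S)$ denotes its binding energy. For $n$ consecutive sites we write $B_n$, with $B_1=0$ and $b_n=B_n-B_{n-1}$. Equation (3) has five consequences.

(i) Switching on any set of bonds gains at least the sum of their $\beta_l$. It gains at most the sum of their $v_l$, since $|V_l|\le v_l$. In particular, every filament is bound against every splitting.

(ii) Let $f(T)=B_M-B(\Lambda\setminus T)$ be the cost of removing the molecules in $T$ from the full chain. Then

$$f(T)+f(T')\ge f(T\cup T')+f(T\cap T'), \tag{4}$$

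strictly unless one set contains the other. To see this, let $S,S'$ be the complements of $T,T'$. In Eq. (3), take for $w$ the bonds inside $S\cap S'$, and for $u,u'$ the other bonds of $S,S'$. The bonds joining $S\setminus S'$ to $S'\setminus S$ then give strictness. It follows that, for disjoint sets,

$$I(T,T')=f(T)+f(T')-f(T\cup T')$$

increases with each argument.

(iii) Attach an end molecule by switching on its longest bond last. This gives $b_{n+1}\ge b_n+\beta_n$. By (i), $b_n$ therefore increases to a finite limit $b\ge\zeta(3)v-\epsilon$. Write

$$B_t=(t-1)b-\Sigma_t,\qquad \Sigma_t=\sum_{n=2}^t(b-b_n).$$

At most $l$ bonds of length $l$ cross a cut, so $B_{nt}\le nB_t+(n-1)\zeta(2)v$. Dividing by $n$ and letting $n\to\infty$ gives

$$\Sigma\equiv\lim_{t\to\infty}\Sigma_t\le\zeta(2)v-b\le0.443\,v+\epsilon . \tag{5}$$

(iv) If $S$ consists of $g(S)+1$ separate runs of consecutive sites, then

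$$B(S)\le B_{|S|}-g(S)\,\delta . \tag{6}$$

Indeed, add the molecules from left to right and compare with a compact chain, in which every bond is at least as strong. By Eq. (3), the $n$th molecule gains at most $b_n$. If it follows a gap, the bond to its predecessor is weaker by at least $w_1-w_2$, so it gains at most $b_n-\delta$.

(v) Let $2\beta_1+c$ be the binding energy of three consecutive molecules with the outer bond switched off. In relative coordinates, their Hamiltonian is that of two dimers plus the recoil term $-\nabla_r\cdot\nabla_s$. The product of the dimer ground states has energy $-2\beta_1$ but is not an eigenstate, so $c>0$. For $U_0\to\infty$ the harmonic approximation to the ground-state energy is asymptotically exact, because the minimum is unique and nondegenerate [14]. It gives

$$c/\sqrt\kappa\to D\big[\sqrt2-(1+\sqrt3)/2\big]>0 .$$

If $R$ consists of the $r\ge1$ sites immediately to the left of site $j$, then

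$$I(R,\{j\})\ge b_{r+1}+c\qquad(j<M). \tag{7}$$

For $j=M$ the same holds without $c$. To prove this, let $R'=\Lambda\setminus(R\cup\{j\})$. Let $y$ and $y'$ be the bonds inside $R\cup\{j\}$ and $R'\cup\{j\}$. Dropping the bonds between $R$ and $R'$, Eq. (3) gives $f(\{j\})\ge\mathcal B(y+y')-B_r-B(R')$. Also $f(R)-f(R\cup\{j\})=B(R')-\mathcal B(y')$ and $\mathcal B(y)=B_{r+1}$. Hence

$$I(R,\{j\})\ge b_{r+1}+\big[\mathcal B(y+y')-\mathcal B(y)-\mathcal B(y')\big].$$

By Eq. (3), the bracket is nonnegative and increases with $y$ and $y'$. For $j<M$, keeping only the bonds $(j-1,j)$ and $(j,j+1)$ reduces it to $c$.

We now include the filament statistics. As in Ref. [5], interactions between filaments are neglected. We work at zero temperature in the Thomas-Fermi limit, where $\hbar\omega$ is negligible against all binding energies and the populations $N_S\ge0$ are continuous. The ground state minimizes

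$$\mathcal E=\sum_{S\neq\emptyset}\big[F_S(N_S)-B(S)N_S\big],\qquad \sum_{S\ni j}N_S=N\quad\text{for all }j. \tag{8}$$

Filaments with even $|S|$ are bosons, and $F_S=0$. For odd $|S|$, $F_S$ is the energy of a Fermi sea filling the trap levels and the internal bound modes. We use only that $F_S(0)=0$ and that the Fermi energy $F_S'$ rises strictly and continuously from $0$ to $\infty$. We write $E_F=F_\Lambda'$, so that $E_F(N)=N\hbar\omega$ for rigid chains in 1D.

Let $P$ be a partition of $\Lambda$ into $p\ge2$ blocks. The molecules of $p-1$ full chains can be rearranged into the $p$ filaments $\Lambda\setminus C$, one for each block $C\in P$. The binding energy lost per chain is

$$\gamma_P=B_M-\frac1{p-1}\sum_{C\in P}B(\Lambda\setminus C)=\frac{\Gamma(P)}{p-1},\qquad \Gamma(P)=\sum_{C\in P}f(C)-f(\Lambda). \tag{9}$$

Put $\gamma=\min_P\gamma_P$, and call the minimizing partitions optimal. For $1\le k\le(M-1)/2$, let $P_k$ consist of the $k$ outermost sites at each end, taken singly, and one central block. All its $2k+1$ blocks have odd size. Our results are the following.

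**(A)** For every odd $M$ and every $U_0>0$, the ground state contains only full chains if and only if $N\le N_c$, where

$$E_F(N_c)=\gamma,\qquad \frac{B_M}{M-1}\le\gamma\le B_M-B_{M-1}-\frac{\beta_{M-1}}2 . \tag{10}$$

Thus $\gamma\to b$ as $M\to\infty$. The Fermi energy of the full chains never exceeds the upper bound, and the fraction of molecules in fermionic filaments vanishes as $N\to\infty$.

**(B)** Suppose that an optimal partition $P$ has only odd blocks. Then, for all $N>N_c$, every ground state contains exactly $N_c$ full chains and no other fermions. One ground state has $(N-N_c)/(p-1)$ bosons of each species $\Lambda\setminus C$, $C\in P$. It is the only one if $P$ is the only optimal partition.

**(C1)** If $\epsilon<v/80$, then for every odd $M$ each optimal partition is one of the $P_k$. Hence (B) applies.

**(C2)** If $M=3$, or if $(M-1)\epsilon<v/16$, the only optimal partition is the one into single sites. The Bose gas consists of the $M$ chains with one vacancy, and

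$$\gamma=B_M-\frac1{M-1}\sum_{j=1}^M B(\Lambda\setminus\{j\}). \tag{11}$$

**(C3)** For every $U_0>0$, the only optimal partition is $P_1$ once

$$M>M_0\equiv2+\frac\Sigma c\Big(1+\frac\Sigma\theta\Big),\qquad\theta=\min(\beta_2,\delta). \tag{12}$$

The Bose gas then consists of $\{1,\dots,M-1\}$, $\{2,\dots,M\}$ and the dimer $\{1,M\}$. The upper bound in Eq. (10) is attained.

For large $U_0$ we have $\epsilon/v\propto U_0^{-1/2}$, $\Sigma=O(U_0)$, $\theta\simeq v/8$ and $c\propto\sqrt{U_0}$. So (C2) and (C3) place the change from $M$ species to three between two constant multiples of $\sqrt{U_0}$.

For three wells, in the notation of Ref. [5], Eq. (11) reads $\gamma=E_T-E_{D,I}-E_{D,II}/2$. This corrects the estimate $2E_T-3(E_{D,I}+E_{D,II})/2$ printed in the arXiv version of that work. It also follows from the occupation numbers given there: the dimers condense at $\mu_1+\mu_2=-E_{D,I}$ and $2\mu_1=-E_{D,II}$, while the trimer Fermi energy is $E_T+2\mu_1+\mu_2$.

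To derive (A) and (B) we construct the chemical potentials $-\nu_j$ explicitly. This step is the standard greedy construction for the Dilworth truncation of a submodular function. The same minimum over partitions defines the multivariate mutual information [15].

Write $\nu(T)=\sum_{j\in T}\nu_j$. Order the sites arbitrarily as $j_1,\dots,j_M$. Choose $\nu_{j_1},\nu_{j_2},\dots$ in turn, each as large as is allowed by

$$\nu(T)\le f(T)-\gamma \tag{13}$$

for the nonempty sets $T$ of sites reached so far. At the end, Eq. (13) holds for all nonempty $T$. Call $T$ tight if equality holds.

Two tight sets are either nested or disjoint. Otherwise, Eq. (13) for their union and intersection would contradict the strict form of Eq. (4). Each $j_n$ lies in a tight subset of $\{j_1,\dots,j_n\}$. Therefore every initial segment of the ordering is partitioned by its maximal tight subsets.

The set $\Lambda$ is itself tight. If it were not, its maximal tight subsets would form a partition with $p\ge2$. This would give $\nu(\Lambda)=f(\Lambda)+\Gamma(P)-p\gamma\ge f(\Lambda)-\gamma$, a contradiction. Consequently, for any partition,

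$$\sum_{C\in P}\big[f(C)-\gamma-\nu(C)\big]=(p-1)(\gamma_P-\gamma).$$

A partition is thus optimal exactly when all its blocks are tight.

For $S=\Lambda\setminus T$ with $T\ne\emptyset$, we have $\nu(S)-B(S)=f(T)-\gamma-\nu(T)\ge0$. The constraints in Eq. (8) give $\sum_S\nu(S)N_S=N\nu(\Lambda)$, so

$$\mathcal E=-N(B_M-\gamma)+\big[F_\Lambda(N_\Lambda)-\gamma N_\Lambda\big]+\sum_{S\ne\Lambda}\Big\{F_S(N_S)+\big[\nu(S)-B(S)\big]N_S\Big\}. \tag{14}$$

Every term in the last sum is nonnegative. On $0\le N_\Lambda\le N$, the square bracket has its unique minimum at $\min(N,N_c)$. For $N\le N_c$ the gas of full chains is therefore the unique ground state. For $N>N_c$ it is unstable, since rearranging a small number of chains according to an optimal partition lowers the energy by $E_F(N)-\gamma>0$ per chain, to first order.

If that partition has odd blocks, the new filaments are bosons, and the state in (B) minimizes every term of Eq. (14). Any ground state must then do the same, for every ordering of the sites. It thus has $N_\Lambda=N_c$ and no other fermions, and $\Lambda\setminus S$ is tight for each populated $S\neq\Lambda$. Order the sites of $S$ first. Then $S$ is partitioned by tight sets, so $\Lambda\setminus S$ is a block of an optimal partition. If the optimal partition is unique, the constraints force equal populations of its $p$ species. This proves (B).

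The upper bound in Eq. (10) is $\gamma_{P_1}$. The rearrangement $P_1$ creates only bosons, so it lowers the energy whenever $E_F(N_\Lambda)>\gamma_{P_1}$. It also gives an entirely bosonic state with $\mathcal E\le0$. Hence $\sum_SF_S(N_S)\le MNB_M$ in the ground state, and all fermionic populations are $o(N)$.

The lower bound rests on the inequality

$$\Gamma(P)\ge B_M-\sum_{C\in P}B(C). \tag{15}$$

List the blocks as $C_1,\dots,C_p$. The cost $f(C_i)$ equals the gain from switching on all bonds touching $C_i$, with the others already on. First switch on those inside $C_i$ or leading to later blocks. By Eq. (3) they gain at least

$$B(C_i\cup\dots\cup C_p)-B(C_{i+1}\cup\dots\cup C_p).$$

The bonds to earlier blocks then gain at least

$$B(C_1\cup\dots\cup C_i)-B(C_1\cup\dots\cup C_{i-1})-B(C_i).$$

Summing over $i$ gives Eq. (15). Since $b_n$ increases, Eq. (6) implies $\sum_CB(C)\le B_{M-p+1}$. Therefore

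$$\gamma_P\ge\frac{b_{M-p+2}+\dots+b_M}{p-1}\ge\frac{B_M}{M-1}, \tag{16}$$

which completes (A).

We turn to the composition of the mixture, beginning with (C2). For $p=2$, Eq. (16) gives $\gamma_P\ge b_M>\gamma_{P_1}$. A partition into two blocks is thus never optimal, which settles $M=3$.

For general $M$, let $A=\sum_{l<M}(M-l)v_l$ be the total depth of all bonds. By (i) and Eq. (2), $b_n\ge\sum_{l<n}v_l-\epsilon$ and $\sum_jf(\{j\})\le2A$. The partition into single sites therefore has $\gamma_P\le A/(M-1)+\epsilon$. By Eq. (16), every other partition has $\gamma_P\ge(A-v)/(M-2)-\epsilon$. Since $A\ge(M-1)v+(M-2)v/8$,

$$\frac{A-v}{M-2}-\frac A{M-1}\ge\frac v{8(M-1)} .$$

This exceeds $2\epsilon$ under the hypothesis of (C2), which proves the claim. Together with Eq. (10), the same estimates give an explicit threshold, valid for all $M$ and $U_0$:

$$\Big|\,\gamma-\frac v{M-1}\sum_{l=1}^{M-1}\frac{M-l}{l^3}\,\Big|\le\epsilon . \tag{17}$$

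For (C1) and (C3), note that an optimal partition has $\Gamma(P)\le(p-1)b$. Inserting Eq. (6) into Eq. (15) then yields

$$\sum_{C\in P}\big[\Sigma_{|C|}+g(C)\,\delta\big]\le\Sigma . \tag{18}$$

Assume $\epsilon<v/80$, so that $\Sigma<0.456\,v$ by Eq. (5). Three restrictions follow.

First, $\delta>\Sigma$ by Eq. (2). Every block is therefore an interval.

Second, no block is a pair $\{j,j+1\}$. Tightness of the pair and Eq. (13) would require $I(\{j\},\{j+1\})\ge\gamma$. At most four bonds of each length touch the pair, so (i) gives $I\le v+4\epsilon<1.05\,v$. On the other hand, $\gamma\ge B_3/2\ge17v/16-\epsilon>1.05\,v$.

Third, (iii) gives

$$\Sigma_3\ge\sum_{l\ge2}\beta_l+\sum_{l\ge3}\beta_l\ge0.279\,v-2\epsilon>\Sigma/2 .$$

By Eq. (18), at most one block has three or more sites.

Suppose such a block $C$ exists. The mirror image of an optimal partition is optimal, so the mirror image $\bar C$ is also tight. Having equal sizes, $C$ and $\bar C$ are equal or disjoint. If they were disjoint, they and the remaining single sites would all be tight. They would then form an optimal partition with two large blocks, which we have excluded. So $C$ is centered, and (C1) follows.

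For (C3) the coupling is arbitrary. Label the blocks of an optimal partition by their first sites $1=a_1<\dots<a_p$. Telescoping gives

$$\Gamma(P)=\sum_{i=2}^pI(C_1\cup\dots\cup C_{i-1},\,C_i).$$

The first argument contains all sites to the left of $a_i$, and $a_i\ge i$. By monotonicity of $I$ and Eq. (7), $\Gamma(P)\ge B_p+(p-2)c$. Comparison with $\Gamma(P)\le(p-1)b$ gives

$$p\le2+\Sigma/c . \tag{19}$$

The number of blocks is thus bounded independently of $M$.

The blocks with more than one site cover at least $M-p$ sites. Since $\Sigma_2\ge\beta_2$, Eq. (18) shows that they contain at most $\Sigma/\theta$ runs. For $M>M_0$, some block $C$ therefore contains a maximal run $R$ of length $r>\Sigma/c$. For this length, $b-b_{r+1}\le\Sigma/r<c$.

Suppose that $R$ is followed by a site $j<M$, which belongs to another block $C'$. Equation (7) gives

$$I(C,C')\ge b_{r+1}+c>b\ge\gamma .$$

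But $C$ and $C'$ are tight, so Eq. (13) for their union gives $I(C,C')\le\gamma$. This contradiction shows that $R$ reaches site $M-1$. By reflection it also reaches site $2$. As $p\ne2$, the partition is $P_1$, and (C3) is proved.

The two regimes have a simple interpretation. Spreading vacancies over all sites breaks the fewest long bonds per chain, which lowers the threshold by an amount of order $U_0/M$. However, each interior vacancy also forfeits the recoil energy $c$, of order $\sqrt{U_0}$. In a long stack this cost dominates and expels the vacancies to the ends.

The composition is visible in site-resolved density profiles, provided the filaments are small compared with the oscillator lengths. When the optimal partition is $P_k$, the Fermi cloud stops growing at $N_c$. Further molecules enter $2k$ Bose species of mass $(M-1)m$ and one of mass $2km$. The central sites show a single Gaussian peak on top of the Fermi cloud. On each of the $2k$ outer sites, a fraction $1/2k$ of the excess molecules forms a peak wider by $\sqrt{(M-1)/2k}$. The profiles thus measure $k$.

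The threshold survives two refinements of the model. Its derivation is unchanged if the fragments repel each other with an energy that vanishes faster than linearly in their number, as for impenetrable bosons in 1D. In a uniform system it is also unaffected by the direct (Hartree) DDI, which depends only on the fixed site densities. Exchange between filaments is not controlled, however. It can be important because $\gamma\ge\beta_1$, so the gas is not dilute at threshold. Our results are exact for the model (8), and we do not claim them for the full many-body Hamiltonian.

The constants in (C1) and (C2) are only sufficient, and they lie far beyond present experiments. For the tubes of Ref. [5] they correspond to $U_0>2.9\times10^4$ and $M-1<\sqrt{U_0}/34$. At smaller couplings (A) and (C3) still hold. For $5\le M\le M_0$, however, we have not excluded optimal partitions with even blocks, which would bring in further fermionic species.

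In summary, the Fermi sea of full chains in any odd stack becomes unstable at a Fermi energy given exactly by a minimum over partitions. For strong dipoles, and for long stacks at any coupling, the sea then saturates and all further molecules form bosons. These are the $M$ one-vacancy chains in short, strongly bound stacks, and just three species in long stacks. The two mixtures coincide only for three wells.

---

[1] T. Lahaye *et al.*, Rep. Prog. Phys. **72**, 126401 (2009); M. A. Baranov, M. Dalmonte, G. Pupillo and P. Zoller, Chem. Rev. **112**, 5012 (2012).

[2] L. De Marco *et al.*, Science **363**, 853 (2019); J. Lin *et al.*, arXiv:2606.14135.

[3] W. G. Tobias *et al.*, Science **375**, 1299 (2022).

[4] D.-W. Wang, M. D. Lukin and E. Demler, Phys. Rev. Lett. **97**, 180413 (2006).

[5] M. Klawunn, J. Duhme and L. Santos, Phys. Rev. A **81**, 013604 (2010); arXiv:0907.4612.

[6] A. C. Potter, E. Berg, D.-W. Wang, B. I. Halperin and E. Demler, Phys. Rev. Lett. **105**, 220406 (2010).

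[7] B. Capogrosso-Sansone and A. Kuklov, arXiv:1101.1901.

[8] B. Wunsch *et al.*, Phys. Rev. Lett. **107**, 073201 (2011); A. G. Volosniev *et al.*, arXiv:1109.4602.

[9] J. R. Armstrong, N. T. Zinner, D. V. Fedorov and A. S. Jensen, arXiv:1106.2102 and arXiv:1112.6141.

[10] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978); T. Miyao, arXiv:1608.00648.

[13] B. Simon, Bull. Amer. Math. Soc. **7**, 447 (1982).

[14] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[15] H. Narayanan, Linear Algebra Appl. **144**, 179 (1991); C. Chan *et al.*, Proc. IEEE **103**, 1883 (2015); C. Chan *et al.*, arXiv:1605.01233.
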